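\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,fullpage,lmodern,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathsf{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
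\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
We show that the mass growth of an autoequivalence of a smooth projective variety with respect to a Bridgeland stability condition can be strictly smaller than its categorical entropy. This gives a negative answer to a question of Dimitrov, Haiden, Katzarkov and Kontsevich. We also show that a stability condition need not have a mass-Hom bound in the sense of Halpern-Leistner and Robotis, and that its stable objects of a given class need not form a bounded family. All three phenomena occur on the cube of an elliptic curve. The stability conditions are numerical and have the support property with respect to a lattice of rank two. We regard masses as rank functions and prove that certain limits of masses on abelian threefolds have zero kernel.
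\end{abstract}
\title[Limits of masses and entropy]{Faithful limits of masses and categorical entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
A module over a finite-dimensional algebra can be measured by its dimension, by its length, or by any sum of positive weights attached to its composition factors. These measurements agree up to a bounded factor, so for questions of growth it does not matter which one is used. An object $E$ in the derived category of a smooth projective variety also has natural measures of size. One is the total dimension of $\Ext^*(G,E)$ for a fixed generator $G$. Another is the mass $m_\sigma(E)$ with respect to a stability condition $\sigma$ in the sense of Bridgeland \cite{Bri07}. The mass is always bounded by a multiple of the total dimension, but it is far from clear whether anything can be said in the opposite direction.

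This problem has been posed in several forms. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} introduced the entropy $h_t(\Phi)$ of a functor $\Phi$, which records the growth of the first measurement under iteration. In Section 4.5 of op.\ cit.\ they proposed that it should also be the growth rate $h_{\sigma,t}(\Phi)$ of the mass. Ikeda \cite{Ike} proved that $h_{\sigma,t}(\Phi)\leq h_t(\Phi)$, with equality if $\sigma$ can be deformed to an algebraic stability condition. Halpern-Leistner and Robotis \cite{HLR} introduced the \emph{mass-Hom bound} $\dim\Hom(E,F)\leq c_E\,m_\sigma(F)$, deduced from it the existence of proper moduli spaces, and raised the problem of whether every stability condition on a smooth and proper category satisfies it. The bound is known for the stability conditions recently constructed on projective varieties, cf.\ \cite{Li} and the references there, and its consequences for entropy are studied in \cite{Yos}. Older than both problems is the expectation that semistable objects of a given class form a bounded family. This is a theorem in important cases \cite{PT} and an axiom in \cite{BLMNPS}.

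We show that all three statements are false in general. Every complex abelian threefold carries a numerical stability condition $\sigma$ without a mass-Hom bound (Theorem \ref{thm:masshom}). If the threefold is the cube of an elliptic curve, then for one such $\sigma$ there is an autoequivalence $\Phi$ with
\[
h_{\sigma,t}(\Phi)=\log(3+2\sqrt2),\qquad h_t(\Phi)=3\log(3+2\sqrt2)\qquad\text{for all }t\in\BR
\]
(Theorem \ref{thm:entropy}), and there are $\sigma$-stable objects of the same class and phase whose ranks tend to infinity (Theorem \ref{thm:unbounded}). These examples descend to a simply connected Calabi--Yau threefold (Corollary \ref{cor:CY}).

Our results can be phrased in the language of Chuang and Lazarev \cite{CL}. They define \emph{rank functions} on a triangulated category and observe that both of the above measurements fit into a single framework: masses are rank functions, and the objects of rank zero form a thick subcategory, the kernel. They also consider two topologies, given by pointwise convergence and by comparison up to a bounded factor. The first is much weaker, and a pointwise limit of masses may be far smaller than any of its terms. Usually such a limit has a kernel, and it then belongs to a quotient category; boundary points of this kind are studied in \cite{BDL,BPPW}. We consider instead a limit \emph{without} kernel. Under a rationality assumption such a limit is again the mass of a stability condition, for a smaller lattice.

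On an abelian threefold with polarization $H$ we take a limit of the stability conditions of Maciocia--Piyaratne \cite{MP} and Bayer--Macr\`i--Stellari \cite{BMS}. The limiting central charge has rational values, and on $e^{xH}$ it is proportional to $(x^2-2)(x-3i)$. Semihomogeneous bundles of slope close to $\sqrt2$ therefore have very little mass for their size. Nevertheless no object has mass zero, because $\sqrt2$ is irrational.

A word on the lattice is in order. Our stability conditions satisfy Bridgeland's original definition, including local finiteness, and they have the support property with respect to a rank two quotient of the numerical Grothendieck group. They do \emph{not} have the support property with respect to the whole numerical Grothendieck group, and the class which is fixed in our unbounded family is the class in the quotient. The three questions restricted to stability conditions with full numerical support are not decided here.

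The paper is organized as follows. Section \ref{section:growth} phrases entropy and mass growth in terms of rank functions. Section \ref{section:limits} gives a criterion for a limit of masses to be a mass, and Section \ref{section:abelian} verifies it on abelian threefolds. Section \ref{section:cube} contains the calculations for the cube of an elliptic curve.

\subsection{Notation and conventions}
Varieties are smooth and projective over $\BC$, and $\D(X)$ is the bounded derived category of coherent sheaves on $X$. A \emph{generator} of a triangulated category $\cD$ is an object contained in no proper thick subcategory. The exterior product of generators of $\D(X)$ and $\D(Y)$ is a generator of $\D(X\times Y)$, cf.\ \cite{BvdB}. For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ and $b_n/a_n$ are bounded.

Let $\A$ be the heart of a bounded t-structure on $\cD$. A \emph{stability function} on $\A$ is a homomorphism $Z:K_0(\cD)\to\BC$ taking nonzero objects of $\A$ to the union of the open upper half-plane and the negative real axis. A \emph{stability condition} with respect to a surjection $v$ from $K_0(\cD)$ onto a lattice $\Lambda$ of finite rank is a pair $(Z,\A)$ such that $Z$ is a stability function factoring through $v$, Harder--Narasimhan (HN) filtrations exist, and the support property holds: $\|v(E)\|\leq c|Z(E)|$ for some $c$ and all semistable $E$. If the image of $Z$ is discrete in $\BC$, then the support property is automatic for $\Lambda=Z(K_0(\cD))$ and $v=Z$. We call such stability conditions \emph{discrete}; they are locally finite.

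\section{Growth of rank functions}\label{section:growth}
The following notion is \cite[Definition 2.1]{CL}.
\begin{defi}
A \emph{rank function} on $\cD$ is a function $\rho$ from objects to $\BR_{\geq0}$ such that $\rho(E[1])=\rho(E)$, $\rho(E\oplus F)=\rho(E)+\rho(F)$, and $\rho(E)\leq\rho(E')+\rho(E'')$ for every exact triangle $E'\to E\to E''\to E'[1]$. It is \emph{faithful} if its kernel $\{E:\rho(E)=0\}$ is zero.
\end{defi}
Rank functions pull back along exact functors, and a pointwise limit of rank functions is a rank function.
\begin{example}\
\begin{enumerate}
\item For a generator $G$ of $\D(X)$, the formula $\rho_G(E)=\sum_k\dim\Hom(G,E[k])$ defines a faithful rank function.
\item Let $\sigma=(Z,\A)$ be a stability condition. If $E$ has HN factors $A_j$ of phases $\phi_j$, put $m_{\sigma,t}(E)=\sum_j|Z(A_j)|e^{\phi_jt}$. This function satisfies the triangle inequality for every real $t$ \cite[Proposition 3.3]{Ike}. In particular the \emph{mass} $m_\sigma=m_{\sigma,0}$ is a faithful rank function \cite[Section 2.2]{CL}.
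\end{enumerate}
\end{example}
\begin{lem}\label{lem:generator}
Let $G$ be a generator of $\cD$. For every object $E$ there is a constant $c$ such that $\rho(E)\leq c\rho(G)$ for all rank functions $\rho$ on $\cD$.
\end{lem}
\begin{proof}
By the three axioms, the objects for which such a constant exists form a thick subcategory. It contains $G$.
\end{proof}
The next result restates an argument from the proof of \cite[Theorem 2.6]{DHKK}.
\begin{prop}\label{prop:largest}
Every rank function $\rho$ on $\D(X)$ is bounded by a multiple of $\rho_G$.
\end{prop}
\begin{proof}
For $E\in\D(X)$ the function $K\mapsto\rho(Rp_{2*}(p_1^*E\otimes^LK))$ is a rank function on $\D(X\times X)$. It takes the value $\rho(E)$ on $\cO_\Delta$ and the value $\rho_G(E)\rho(G)$ on the generator $G^\vee\boxtimes G$. Now apply Lemma \ref{lem:generator}, whose constant does not depend on $E$.
\end{proof}

\subsection{Entropy and mass growth}
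Let $\Phi$ be an autoequivalence of $\D(X)$. By \cite[Theorem 2.6]{DHKK} its entropy is
\begin{equation}\label{eq:entropy}
h_t(\Phi)=\lim_{n\to\infty}\frac1n\log\sum_k\dim\Hom(G,\Phi^nG[k])\,e^{-kt}.
\end{equation}
Its \emph{mass growth} $h_{\sigma,t}(\Phi)$ is the supremum of $\limsup\frac1n\log m_{\sigma,t}(\Phi^nE)$ over all nonzero $E$. Lemma \ref{lem:generator}, applied to the rank functions $m_\sigma\circ\Phi^n$, shows that for $t=0$ the supremum is attained at $G$. The proof of the lemma is unaffected if a shift multiplies the function by $e^t$, so for all $t$ we have, as in \cite{Ike},
\begin{equation}\label{eq:growth}
h_{\sigma,t}(\Phi)=\limsup_{n\to\infty}\frac1n\log m_{\sigma,t}(\Phi^nG).
\end{equation}
\begin{defi}[\cite{HLR}]
A stability condition $\sigma$ on $\D(X)$ has a \emph{mass-Hom bound} if for every $E$ there is a constant $c_E$ such that $\dim\Hom(E,F)\leq c_E\,m_\sigma(F)$ for all $F$.
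\end{defi}
\begin{rem}
By Proposition \ref{prop:largest}, $h_0(\Phi)$ is the largest growth rate of any rank function along the orbit of $G$. If $m_\sigma$ and $\rho_G$ agree up to a bounded factor, then $\sigma$ has a mass-Hom bound and $h_{\sigma,0}=h_0$. Counterexamples must therefore be sought among masses at infinite distance from $\rho_G$ in the metric of \cite[Section 2.2]{CL}.
\end{rem}

\section{Limits of masses}\label{section:limits}
Let $\A$ be the heart of a bounded t-structure on $\cD$, let $N$ be a positive integer, and let
\[
Z:K_0(\cD)\to\tfrac1N\BZ[i],\qquad L:K_0(\cD)\to\tfrac1N\BZ
\]
be homomorphisms. Put $Z_s=Z+sL$. Throughout this section we assume that $\sigma_s=(Z_s,\A)$ is a stability condition, for some lattice, for every $s>0$. Letting $s$ tend to $0$, we see that
\begin{equation}\label{eq:weak}
E\in\A\ \text{ and }\ \im Z(E)=0\quad\Longrightarrow\quad Z(E)\leq0.
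\end{equation}
\begin{prop}\label{prop:limit}
The following conditions are equivalent:
\begin{enumerate}
\item As $s\to0$, the masses $m_{\sigma_s}$ converge pointwise to a faithful rank function.
\item $Z(E)\neq0$ for every nonzero $E\in\A$.
\item $\sigma_0=(Z,\A)$ is a discrete stability condition.
\end{enumerate}
If they hold, then the limit in \emph{(1)} is $m_{\sigma_0}$.
\end{prop}
\begin{proof}
A nonzero $E\in\A$ with $Z(E)=0$ is $\sigma_s$-semistable of phase $1$, and its mass $s|L(E)|$ tends to zero. So (1) implies (2).

Assume (2). By (\ref{eq:weak}), $Z$ is a stability function. A stability function with discrete imaginary part on a noetherian heart has HN filtrations \cite[Proposition 4.10]{MS}, so it remains to see that $\A$ is noetherian; the argument is that of \cite{AP}. Let $E_1\subset E_2\subset\dots\subset E$ be a chain in $\A$. The numbers $\im Z(E_n)$ are eventually constant. After dropping finitely many terms and dividing by the first remaining one, we may assume that they are all zero. Then every $E_n$ lies in the phase $1$ part $T$ of the HN filtration of $E$ for $\sigma_1$. The numbers $-Z_1(E_n)\in\frac1N\BZ$ are bounded by $-Z_1(T)$ and increase at every strict inclusion. Hence the chain is stationary, and (3) holds.

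Assume (3). We show that $m_{\sigma_s}(E)\to m_{\sigma_0}(E)$, which gives (1) and the last assertion. The mass of an object is the sum of the masses of its cohomology objects, so we may assume that $E\in\A$. For each of the finitely many values $j$ of $\im Z$ on subobjects of $E$, put
\[
f_j(s)=\inf\{\re Z_s(A):A\subset E,\ \im Z(A)=j\},\qquad 0\leq s\leq1.
\]
The HN polygon of $E$ for $\sigma_s$ is the left boundary of the convex hull of the points $Z_s(A)$. Thus $f_j(s)$ is finite. If $f$ denotes the greatest convex function on $[0,\im Z(E)]$ with $f(j)\leq f_j(s)$ for all $j$, then $m_{\sigma_s}(E)$ is the sum of $|f(0)|$ and the length of the graph of $f$. This depends continuously on the numbers $f_j(s)$. Finally, $f_j$ is an infimum of affine functions, so it is concave and upper semicontinuous. It is therefore continuous at $s=0$.
\end{proof}

\section{Faithful limits on abelian threefolds}\label{section:abelian}
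Let $X$ be an abelian threefold with an ample class $H$, and put
\[
v_j(E)=\frac{H^{3-j}\ch_j(E)}{H^3},\qquad j=0,1,2,3.
\]
These numbers are rational with bounded denominators.

\subsection{Tilt stability}
We recall the construction of \cite{BMT,BMS}. In the notation of \cite{BMS} we have $\beta=0$ and $\tau=\alpha^2$.

Let $\B$ be the tilt of $\Coh(X)$ at the torsion class generated by the torsion sheaves and the slope stable sheaves of positive slope. Then $v_1\geq0$ on $\B$. For $\tau>0$ put
\[
N_\tau=v_2-\frac\tau2v_0,\qquad \nu_\tau=\frac{N_\tau}{v_1},
\]
with $\nu_\tau=+\infty$ if $v_1=0$. An object $F\in\B$ is \emph{$\nu_\tau$-semistable} if $\nu_\tau(F')\leq\nu_\tau(F/F')$ for all nonzero proper subobjects $F'$. HN filtrations exist for this notion. They give a torsion pair $(\cT_\tau,\cF_\tau)$ in $\B$, where $\cT_\tau$ consists of the objects all of whose nonzero quotients have $\nu_\tau>0$, and $\cF_\tau$ of those all of whose nonzero subobjects have $\nu_\tau\leq0$. The tilted heart $\A_\tau$ has the torsion pair $(\cF_\tau[1],\cT_\tau)$, and $\A_\tau\cap\B=\cT_\tau$.

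\begin{theorem}[{\cite[Theorems 1.1 and 8.2]{BMS}; cf.\ \cite{MP} for the case of Picard rank one}]\label{thm:BMS}
Let $\tau>0$.
\begin{enumerate}
\item Every $\nu_\tau$-semistable object satisfies
\[
Q_\tau:=\tau(v_1^2-2v_0v_2)+4v_2^2-6v_1v_3\geq0.
\]
\item For every $a>\tau/6$, the pair $(-v_3+av_1+iN_\tau,\ \A_\tau)$ is a stability condition with respect to $(v_0,v_1,v_2,v_3)$.
\end{enumerate}
\end{theorem}

\subsection{The kernel of the limit}
From now on $\tau$ is a positive rational number. Put
\begin{equation}\label{eq:Z}
Z=-v_3+\frac\tau6v_1+iN_\tau,\qquad Z_s=Z+sv_1,\qquad \sigma_s=(Z_s,\A_\tau).
\end{equation}
By Theorem \ref{thm:BMS}(2) we are in the situation of Section \ref{section:limits}. The excluded value $a=\tau/6$ corresponds to $s=0$.
\begin{theorem}\label{thm:faithful}
If $\tau$ is not a square in $\BQ$, then $\sigma_0=(Z,\A_\tau)$ is a discrete numerical stability condition on $\D(X)$, and its mass is the pointwise limit of the masses $m_{\sigma_s}$.
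\end{theorem}
\begin{proof}
We verify condition (2) of Proposition \ref{prop:limit}. Suppose that $E\in\A_\tau$ is nonzero and $Z(E)=0$. Then $v_1(E)=Z_1(E)$ is negative. Choose such an $E$ with $|v_1(E)|$ minimal. By (\ref{eq:weak}), $Z$ vanishes on all subobjects and quotients of $E$, so minimality implies that $E$ is simple in $\A_\tau$. Hence $E$ lies in $\cT_\tau$ or in $\cF_\tau[1]$. The first case is impossible since $v_1\geq0$ on $\B$. So $E=F[1]$ with $F\in\cF_\tau$, and the equation $Z(F)=0$ reads
\begin{equation}\label{eq:class}
(v_0,v_1,v_2,v_3)(F)=\Big(r,\ c,\ \frac{\tau r}2,\ \frac{\tau c}6\Big),\qquad r,c\in\BQ,\quad c>0.
\end{equation}

Let $F'$ be a nonzero proper subobject of $F$ in $\B$. Then $F'\in\cF_\tau$, and in particular $v_1(F')>0$. The map $F'[1]\to E$ is a nonzero morphism in $\A_\tau$, hence an epimorphism. Its cone $(F/F')[1]$ therefore lies in $\A_\tau[1]$. It follows that $F/F'\in\cT_\tau$, and so
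\begin{equation}\label{eq:quotient}
\nu_\tau(F/F')>0.
\end{equation}

We claim that $F$ is $\nu_{\tau'}$-semistable for all $\tau'$ close to $\tau$. Subobjects with $v_1(F')=c$ cannot destabilize $F$, because then $\nu_{\tau'}(F/F')=+\infty$. For each of the finitely many other values $j\in(0,c)$ of $v_1$ on nonzero subobjects, put
\[
g_j(\tau')=\sup\{N_{\tau'}(F'):F'\subset F,\ v_1(F')=j\}.
\]
Since $F$ has no nonzero subobject with $v_1=0$, its first HN factor for $\nu_{\tau'}$ has finite slope. This slope bounds those of all subobjects, so $g_j(\tau')$ is finite. Being a finite supremum of affine functions, $g_j$ is convex, and hence continuous, on $(0,\infty)$. If $v_1(F')=j$, then (\ref{eq:quotient}) gives $N_\tau(F')=-N_\tau(F/F')<0$. As $N_\tau$ has discrete image, we obtain $g_j(\tau)<0=\frac jcN_\tau(F)$. Consequently $g_j(\tau')<\frac jcN_{\tau'}(F)$ for all $j$ and all $\tau'$ close to $\tau$. This inequality says that $\nu_{\tau'}(F')<\nu_{\tau'}(F/F')$ whenever $v_1(F')=j$, which proves the claim.

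Theorem \ref{thm:BMS}(1) and (\ref{eq:class}) now give
\[
0\leq Q_{\tau'}(F)=\tau'(c^2-\tau r^2)+\tau^2r^2-\tau c^2=(\tau'-\tau)(c^2-\tau r^2)
\]
for values of $\tau'$ on both sides of $\tau$. Thus $c^2=\tau r^2$. Since $c\neq0$, this makes $\tau$ a square, a contradiction.
\end{proof}
\begin{rem}
The device of moving an extremal object across the locus $Q_{\tau'}=0$ is familiar from \cite{BMS}. A related distinction between rational and irrational pairs of semihomogeneous classes appears in the study of walls in \cite{OPT}.
\end{rem}

\subsection{Semihomogeneous bundles}
A vector bundle $E$ on $X$ is \emph{semihomogeneous} if for every $x\in X$ there is $P\in\Pic^0(X)$ with $t_x^*E\cong E\otimes P$. Its \emph{slope} is $\delta=c_1(E)/\rk E\in\operatorname{NS}(X)_\BQ$. We need the following facts, due to Mukai \cite{Muk}; see also \cite[Section 4]{Orl}.
\begin{enumerate}
\item[(S1)] Every $\delta$ is the slope of a simple semihomogeneous bundle $E$, and $\ch(E)=\rk(E)e^\delta$.
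\item[(S2)] A semihomogeneous bundle of slope $\delta$ is a direct sum of bundles, each of which is an iterated self-extension of a simple semihomogeneous bundle of slope $\delta$.
\item[(S3)] Two non-isomorphic simple semihomogeneous bundles of the same slope have no $\Ext$ groups in any degree.
\end{enumerate}
Fu, Li and Zhao \cite{FLZ} studied the stability of these bundles for arbitrary numerical stability conditions. Since our lattice is unusual, we include a version of their argument.
\begin{lem}\label{lem:semistable}
Let $s>0$, or let $s=0$ and $\tau$ be a non-square. Then every simple semihomogeneous bundle $E$ is $\sigma_s$-semistable, with phase in $(-2,1]$.
\end{lem}
\begin{proof}
The heart $\A_\tau$ is obtained from $\Coh(X)$ by two tilts, so the HN factors of any sheaf have phases in $(-2,1]$. Suppose that $E$ is not semistable. Its first HN factor $A$ fits into a triangle $A\to E\to B\to A[1]$ with $A,B\neq0$ and
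\begin{equation}\label{eq:vanishing}
\Hom(A,B[k])=0\quad\text{for }k\leq0.
\end{equation}
The functors $t_x^*(-)\otimes P^{-1}$ preserve $\Coh(X)$ and the Chern character, hence they preserve $\sigma_s$. Those which fix $E$ also fix $A$ and $B$, by uniqueness of HN filtrations. So, if $V$ is a nonzero cohomology sheaf of $A$ or $B$, then $t_x^*V\cong V\otimes P$ whenever $t_x^*E\cong E\otimes P$. The locus where $V$ is locally free is then translation invariant, and $V$ is a semihomogeneous bundle. Taking determinants, we see that $(\det V)^{\rk E}\otimes(\det E)^{-\rk V}$ is translation invariant. Thus $V$ and $E$ have the same slope.

By (S2) and (S3) we can write $A=A'\oplus A''$ and $B=B'\oplus B''$, where the cohomology sheaves of $A'$ and $B'$ are iterated extensions of $E$, while $A''$ and $B''$ are orthogonal to all shifts of $E$ on both sides. The map $A\to E$ vanishes on $A''$, so $A''[1]$ is a summand of $B$. By (\ref{eq:vanishing}) this forces $A''=0$. Then $B$ lies in the triangulated subcategory generated by $E$, so $B''=0$ as well.

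Let $a$ be maximal with $\cH^a(A)\neq0$ and $b$ minimal with $\cH^b(B)\neq0$. The bundle $E$ is a quotient of $\cH^a(A)$ and a subsheaf of $\cH^b(B)$. Therefore
\[
\Hom(A,B[b-a])=\Hom(\cH^a(A),\cH^b(B))\neq0,
\]
and $b>a$ by (\ref{eq:vanishing}). The long exact sequence now shows that $\cH^a(A)\to\cH^a(E)$ is injective and $\cH^b(E)\to\cH^b(B)$ is surjective. Hence $a=0=b$, a contradiction.
\end{proof}
\begin{theorem}\label{thm:masshom}
Let $(X,H)$ be any polarized abelian threefold and let $\tau$ be a positive rational number which is not a square. Then the stability condition $\sigma_0$ has no mass-Hom bound.
\end{theorem}
\begin{proof}
For a rational number $x>0$ let $E_x$ be a simple semihomogeneous bundle of slope $xH$, and let $r$ be its rank. By (S1),
\begin{equation}\label{eq:factor}
Z(E_x)=r\Big(-\frac{x^3}6+\frac{\tau x}6+i\,\frac{x^2-\tau}2\Big)=\frac r6(x^2-\tau)(3i-x).
\end{equation}
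By Lemma \ref{lem:semistable}, every shift of $E_x$ has mass $|Z(E_x)|$. On the other hand $\chi(E_x)=rx^3H^3/6$. So one of the two objects $F=E_x$ and $F=E_x[2]$ satisfies
\[
\frac{\dim\Hom(\cO_X,F)}{m_{\sigma_0}(F)}\geq\frac{x^3H^3}{2\,|x^2-\tau|\sqrt{x^2+9}}.
\]
The right-hand side is unbounded as $x\to\sqrt\tau$.
\end{proof}
\begin{rem}\
\begin{enumerate}
\item If $\tau=x^2$ with $x\in\BQ$, then (\ref{eq:factor}) and Lemma \ref{lem:semistable} show that $m_{\sigma_s}(E_x)\to0$. So the masses have a faithful limit precisely when $\tau$ is not a square.
\item Formula (\ref{eq:factor}) also shows that $\sigma_0$ does not have the support property for the full numerical lattice. That a bound for $\rho_G$ in terms of the mass implies this stronger support property is noted in \cite{ALT}.
\end{enumerate}
\end{rem}

\section{The cube of an elliptic curve}\label{section:cube}
Let $C$ be an elliptic curve with origin $o$ and let $X=C^3$. Let $H$ be the sum of the three pullbacks of the class of $o$, so that $H^3=6$. We take $\tau=2$ and write $\sigma$ for the stability condition $\sigma_0$ of Theorem \ref{thm:faithful}. Its central charge is
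\[
Z=-v_3+\tfrac13v_1+i(v_2-v_0).
\]
Put $\eps=3+2\sqrt2$. A bar will denote the Galois conjugation of $\BQ(\sqrt2)$, so that $\eps\bar\eps=1$.

To a bundle $F$ on $C$ of rank $r$ and degree $d$ we attach the number $z(F)=d+r\sqrt2$. By \cite{Ati}, stable bundles exist for all coprime $r>0$ and $d$, they are exactly the simple bundles, and they are semihomogeneous. Hence an exterior product of three stable bundles is simple and semihomogeneous, and Lemma \ref{lem:semistable} applies to it.
\begin{lem}\label{lem:charge}
Let $F_1,F_2,F_3$ be bundles on $C$, put $z_j=z(F_j)$, and define integers $p,q$ by
\[
w:=z_1z_2\bar z_3+z_1\bar z_2z_3+\bar z_1z_2z_3=p+q\sqrt2.
\]
Then $Z(F_1\boxtimes F_2\boxtimes F_3)=-p/18+iq/6$.
\end{lem}
\begin{proof}
Let $F_j$ have rank $r_j$ and degree $d_j$, and put
\[
S_1=d_1r_2r_3+r_1d_2r_3+r_1r_2d_3,\qquad S_2=d_1d_2r_3+d_1r_2d_3+r_1d_2d_3.
\]
The exterior product has $(v_0,v_1,v_2,v_3)=(r_1r_2r_3,\ S_1/3,\ S_2/6,\ d_1d_2d_3/6)$. Expanding $w$ gives $p=3d_1d_2d_3-2S_1$ and $q=S_2-6r_1r_2r_3$, and the formula follows.
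\end{proof}

\subsection{Mass growth smaller than entropy}
Let $U=-\otimes\cO_C(o)$ and let $T$ be the spherical twist of $\D(C)$ in $\cO_C$. If $F$ is stable of rank $r$ and degree $d>0$, then $T^{-1}F$ is the universal extension of $F$ by $\cO_C^d$. It is simple, hence stable, of rank $r+d$ and degree $d$. Consequently the autoequivalence
\[
\varphi=U\circ T^{-2}\circ U
\]
takes a stable bundle of rank $r$ and degree $d\geq0$ to a stable bundle of rank $3r+2d$ and degree $4r+3d$. In other words, $z(\varphi F)=\eps z(F)$. Let $\Phi=\varphi\boxtimes\varphi\boxtimes\varphi$ be the autoequivalence of $\D(X)$ whose Fourier--Mukai kernel is the exterior cube of that of $\varphi$.
\begin{theorem}\label{thm:entropy}
For all $t\in\BR$ we have $h_{\sigma,t}(\Phi)=\log\eps$ and $h_t(\Phi)=3\log\eps$.
\end{theorem}
\begin{proof}
The bundle $G_C=\cO_C\oplus\cO_C(o)$ is a generator of $\D(C)$, since the thick subcategory it generates contains $\cO_o$ and therefore every $\cO_C(no)$. So $G=G_C\boxtimes G_C\boxtimes G_C$ is a generator of $\D(X)$.

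For $n\geq1$ the two summands of $\varphi^nG_C$ are stable bundles with slopes in $[\frac43,\frac32]$ and with ranks $\asymp\eps^n$. These slopes exceed the slopes $0$ and $1$ of the summands of $G_C$. By Riemann--Roch, $\Ext^*(G_C,\varphi^nG_C)$ is concentrated in degree $0$ and has dimension $\asymp\eps^n$. By the K\"unneth formula, $\Ext^*(G,\Phi^nG)$ is concentrated in degree $0$ and has dimension $\asymp\eps^{3n}$. Formula (\ref{eq:entropy}) gives $h_t(\Phi)=3\log\eps$.

Let $F$ be one of the eight line bundles which make up $G$, and let $w$ be the number attached to it in Lemma \ref{lem:charge}. It is nonzero, because $F$ is $\sigma$-semistable. The object $\Phi^nF$ is an exterior product of stable bundles, and the number attached to it is $\eps^n\eps^n\bar\eps^nw=\eps^nw$. Thus $|Z(\Phi^nF)|\asymp\eps^n$. By Lemma \ref{lem:semistable}, $\Phi^nF$ is $\sigma$-semistable with phase in $(-2,1]$. Hence $m_{\sigma,t}(\Phi^nG)\asymp\eps^n$, and (\ref{eq:growth}) gives $h_{\sigma,t}(\Phi)=\log\eps$.
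\end{proof}
\begin{rem}
For $s>0$ the term $sv_1(\Phi^nF)\asymp\eps^{3n}$ dominates $Z_s(\Phi^nF)$, and the same proof gives $h_{\sigma_s,t}(\Phi)=3\log\eps$. So mass growth depends on the stability condition, even among stability conditions with the same heart, and it is not continuous under pointwise convergence of masses.
\end{rem}

\subsection{An unbounded family}
Recall that the class of an object in the lattice of $\sigma$ is its central charge.
\begin{theorem}\label{thm:unbounded}
There are $\sigma$-stable objects $E_1,E_2,\ldots$ of phase $1/2$ with $Z(E_n)=i/6$ and $\rk E_n\to\infty$. In particular the $\sigma$-stable objects of this class and phase do not form a bounded family.
\end{theorem}
\begin{proof}
Multiplication by $\eps$ is an automorphism of the group $\BZ[\sqrt2]$, so it preserves primitive vectors. Hence for $n\geq1$ there are stable bundles on $C$ with
\[
z_1=\eps^n,\qquad z_2=\sqrt2\,\eps^n,\qquad z_3=\eps^{2n}.
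\]
Let $F_n$ be their exterior product; it has rank $\asymp\eps^{4n}$. We have $z_1\bar z_2+\bar z_1z_2=0$ and $z_1z_2\bar z_3=\sqrt2$. Lemma \ref{lem:charge} therefore gives $Z(F_n)=i/6$. By Lemma \ref{lem:semistable}, an even shift $E_n$ of $F_n$ is $\sigma$-semistable of phase $1/2$.

The ring $H^*(X,\BZ)$ is an exterior algebra, so $c_1^2$ is always divisible by $2$ and $\ch_2$ is integral. Thus $\im Z=H\ch_2/6-\ch_0$ takes values in $\frac16\BZ$. A nonzero proper subobject of $E_n$ which is semistable of the same phase, with semistable quotient, would have $\im Z$ strictly between $0$ and $1/6$. So $E_n$ is stable. Finally, only finitely many Chern characters occur in a bounded family.
\end{proof}
\begin{example}
For $n=1$ the three bundles have ranks $2,3,12$ and degrees $3,4,17$. In the notation of the proof of Lemma \ref{lem:charge} we have $S_1=306$ and $S_2=433$, so that $p=612-612=0$ and $q=433-432=1$.
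\end{example}

\subsection{A simply connected example}
Suppose now that $C$ has an automorphism of order three fixing $o$, and let the group $\Gamma$ generated by it act diagonally on $X$. The crepant resolution $Y$ of $X/\Gamma$ is a simply connected Calabi--Yau threefold \cite{Bea}.
\begin{cor}\label{cor:CY}
There are a discrete numerical stability condition $\sigma'$ on $\D(Y)$ and an autoequivalence $\Phi'$ of $\D(Y)$ such that $h_{\sigma',t}(\Phi')=\log\eps$ and $h_t(\Phi')=3\log\eps$ for all $t$. Moreover $\sigma'$ has no mass-Hom bound, and its semistable objects of central charge $i/2$ and phase $1/2$ do not form a bounded family.
\end{cor}
\begin{proof}
By \cite{BKR} we may identify $\D(Y)$ with the $\Gamma$-equivariant derived category of $X$. Let $\Res$ be the forgetful functor and $\Ind$ its two-sided adjoint, so that $\Res\Ind E=\bigoplus_{g\in\Gamma}g^*E$. The group $\Gamma$ preserves $\Coh(X)$ and $H$, hence it preserves $\sigma$. By \cite{MMS} there is an induced stability condition $\sigma'$ with central charge $Z\circ\Res$, whose semistable objects of a given phase are those $E$ for which $\Res E$ is $\sigma$-semistable of that phase. In particular $m_{\sigma',t}(\Ind E)=3m_{\sigma,t}(E)$.

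The kernels of $U$ and $T$ are $\cO_C(o)$ placed on the diagonal and the shifted ideal sheaf of the diagonal. Both are linearized for the diagonal action of $\Gamma$. By \cite{Plo} their exterior cubes induce autoequivalences of the equivariant category which are compatible with $\Res$. So $\Phi$ lifts to an autoequivalence $\Phi'$ with $\Res\circ\Phi'\cong\Phi\circ\Res$, and by adjunction $\Phi'\circ\Ind\cong\Ind\circ\Phi$.

Every equivariant object $E$ is a summand of $\Ind\Res E$, so $\Ind G$ is a generator. Since $g^*G\cong G$ for all $g\in\Gamma$, we have
\[
\dim\Hom(\Ind G,\Ind E)=3\dim\Hom(G,E)
\]
for all $E\in\D(X)$. Thus $\Ind$ multiplies by $3$ the quantities occurring in (\ref{eq:entropy}) and (\ref{eq:growth}), and the first assertion follows from Theorem \ref{thm:entropy}. As $\cO_X$ is a summand of $G$, the second follows in the same way from Theorem \ref{thm:masshom}. The objects $\Ind E_n$ obtained from Theorem \ref{thm:unbounded} give the third.
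\end{proof}

\end{document}
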